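\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\Qmin}{\mathfrak Q_{\min}}
\newcommand{\Qmax}{\mathfrak Q_{\max}}

\title{A short proof that deleterious mutations cannot surf\\ deterministic population waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mutation surfs when it is carried over a large region by the front of an expanding population. Madeira, Ortgiese and Penington showed that deleterious mutations cannot surf in the deterministic spatial Muller's ratchet, an infinite system of reaction--diffusion equations. We give a short, self-contained proof of their theorem. It uses one supersolution: the wild-type density, multiplied by a decaying exponential and a fixed summable sequence. The same supersolution shows that the mutation profile converges to mutation--selection equilibrium, uniformly in space and exponentially fast, which sharpens their bounds on this profile. Their well-posedness and spreading theorems also receive short proofs.
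\end{abstract}

\section{Introduction}

During a range expansion, the new habitat is settled by descendants of the few individuals at the front. A mutation carried by these individuals can become common without conferring any advantage. This effect, called \emph{gene surfing}, was described for neutral mutations by Edmonds et al.~\cite{ELC}. Hallatschek and Nelson~\cite{HN} studied it by labelling part of the population and following its descendants, and Garnier et al.~\cite{GGHR} analysed such \emph{tracers} rigorously for scalar fronts. Simulations indicate that deleterious mutations can surf as well, lowering fitness at the front~\cite{PDKE}.

Foutel-Rodier and Etheridge~\cite{FE} proposed the \emph{spatial Muller's ratchet} as a model for this question. Individuals migrate, reproduce and die at density-dependent rates, and each birth may add one deleterious mutation. For large populations, the densities $u_k$ of individuals with $k$ mutations solve an infinite system of PDEs~\cite{LLN}. The main theorem of Madeira, Ortgiese and Penington~\cite[Theorem~2.7]{MOP} states that, in the monostable regime, the descendants of the initial mutants die out uniformly in space. They also prove that the system is well posed, bound the ratios $u_k/u_0$, and find the spreading speed under a Fisher--KPP condition.

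Their proof, the only one we know of, obtains a solution from the scaling limit of the particle system and represents each coordinate by a Feynman--Kac formula. An induction on $k$ then bounds the coordinates one at a time, and the accumulated errors are summed by estimating a double series. The aim of this article is to replace that argument by one comparison. Once the total density is regarded as a known coefficient, the system is linear and preserves order. We show that
\[
e^{-\gamma t}\,u_0(t,x)\,z
\]
is a supersolution, for some $\gamma>0$ and a summable sequence $z$ given by a one-line recursion. It dominates the mutant tracer, and it also dominates the deviation of $u$ from equilibrium proportions. This gives all four theorems of~\cite{MOP}, and no result of~\cite{MOP} or~\cite{LLN} is used.

Several ideas come from earlier work. Freezing the coefficients and measuring the mutants against $u_0$ is already the strategy of~\cite{MOP}. Girardin~\cite{Gir} reduced finite irreducible systems with equal diffusion rates and a common competition term to a scalar equation along the Perron--Frobenius eigenvector. Our treatment of the mutation profile is in the same spirit, although here the mutation operator is infinite, reducible and multiplied by a density-dependent rate. Subinvariant vectors such as $z$ are a standard tool for non-negative matrices~\cite{Sen}, and invariant convex sets are a standard tool for parabolic systems~\cite{Wei}.

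\medskip
\noindent\textbf{Structure of the article.} Section~\ref{s:model} states the results, Section~\ref{s:app} applies them to the model of~\cite{FE}, and Section~\ref{s:overview} outlines the argument. Sections~\ref{s:pde} and~\ref{s:wp} construct the solutions, and Section~\ref{s:asym} treats their long-time behaviour. The appendix is needed only for Section~\ref{s:app}.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ for the norm of $\ell_1=\ell_1(\mathbb N_0)$ and $\ell_1^+$ for its non-negative cone. Inequalities between sequences, absolute values $|v|$ and negative parts $v^-=\max(-v,0)$ are taken coordinatewise. For $t>0$, $P_t$ is convolution with $p_t(x)=(2\pi mt)^{-1/2}e^{-x^2/(2mt)}$, and $P_0$ is the identity.

\section{Model definition and main results}\label{s:model}

The parameters are a migration rate $m$, a mutation probability $\mu$, fitnesses $(s_k)_{k\ge0}$, and birth and death rates $q_+$ and $q_-$. Define the operator $M$ on $\ell_1$ by
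\[
(Mv)_0=(1-\mu)v_0,\qquad (Mv)_k=(1-\mu)s_kv_k+\mu s_{k-1}v_{k-1}\quad(k\ge1).
\]
The deterministic spatial Muller's ratchet is the system
\begin{equation}\label{e:main}
\partial_tu=\frac m2\Delta u+F(u),\qquad u(0,\cdot)=f,\qquad\text{where } F(v)=q_+(\|v\|)Mv-q_-(\|v\|)v,
\end{equation}
for $u:[0,\infty)\times\R\to\ell_1$. We write $U=\|u\|$ for the total density. The following assumption is in force throughout.

\begin{assumption}[Parameters and initial condition]\label{a:1}
We have $m>0$, $\mu\in[0,1]$, $1=s_0\ge s_1\ge\cdots$ and $s_k\to0$. The functions $q_\pm$ are polynomials, non-negative on $[0,\infty)$, with $0\le\deg q_+<\deg q_-$. The function $f:\R\to\ell_1^+$ is bounded and Borel.
\end{assumption}

In particular, $M$ maps $\ell_1^+$ into itself and $\|Mv\|\le\|v\|$. By a \emph{solution} we mean a mild solution that is bounded on finite time intervals; see Section~\ref{s:pde}. We call $v$ \emph{regular} if, on $(0,\infty)\times\R$, it is continuous with values in $\ell_1$, and each $v_k$ and the sum $\sum_kv_k$ are of class $C^{1,2}$.

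\begin{theorem}\label{t:wp}
The system~\eqref{e:main} has a unique solution $u$, which is non-negative and regular. Moreover $U\le K$ for every $K\ge\sup_x\|f(x)\|$ such that $q_+(K)\le q_-(K)$.
\end{theorem}

This contains~\cite[Theorem~2.1]{MOP}.

\subsection{Asymptotic behaviour in the monostable regime}

\begin{assumption}[Rates]\label{a:2}
We have $\mu\in(0,1)$, $s_1<1$, $q_+>0$ on $[0,1]$, and $q_+(1)\le q_-(1)$.
\end{assumption}

\begin{assumption}[Initial mutants]\label{a:3}
We have $\|f(x)\|\le1$ for all $x$, and there is $\hat\pi\in\ell_1^+$ such that $f_k\le\hat\pi_kf_0$ for all $k\ge1$.
\end{assumption}

Assumption~\ref{a:2} is part of the monostability condition~\cite[Definition~2.2]{MOP}, and Assumption~\ref{a:3} is part of~\cite[Assumption~4]{MOP}. By Theorem~\ref{t:wp}, they imply $U\le1$. Let $\Qmin$ and $\Qmax$ be the minimum and maximum of $q_+$ on $[0,1]$, and set
\[
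\gamma_*=(1-\mu)(1-s_1)\Qmin>0,\qquad h=(1-\mu)q_+-q_-.
\]
The equilibrium profile $\alpha$ is defined by
\begin{equation}\label{e:alpha}
\alpha_0=1,\qquad \alpha_k=\frac{\mu s_{k-1}}{(1-\mu)(1-s_k)}\,\alpha_{k-1}\quad(k\ge1).
\end{equation}
The factor in~\eqref{e:alpha} tends to $0$, so $\sum_k\alpha_k\eta^k<\infty$ for every $\eta>0$. The recursion says precisely that $M\alpha=(1-\mu)\alpha$.

\begin{theorem}\label{t:profile}
Under Assumptions~\ref{a:2} and~\ref{a:3}, for every $\gamma\in(0,\gamma_*)$ there is $z\in\ell_1^+$ such that
\[
|u_k(t,x)-\alpha_ku_0(t,x)|\le e^{-\gamma t}z_k\,u_0(t,x)\qquad\text{for all }k\ge0,\ t\ge0,\ x\in\R.
\]
\end{theorem}

To recover~\cite[Theorem~2.4]{MOP}, put $\eta=\Qmax/\Qmin\ge1$ and
\[
\underline\pi_k(t)=\max(\alpha_k\eta^{-k}-e^{-\gamma t}z_k,\,0),\qquad \overline\pi_k(t)=\alpha_k\eta^k+e^{-\gamma t}z_k.
\]
Then $\underline\pi_ku_0\le u_k\le\overline\pi_ku_0$, and $\underline\pi(t)$ and $\overline\pi(t)$ converge in $\ell_1$ to $(\alpha_k\eta^{-k})_k$ and $(\alpha_k\eta^k)_k$, as stated there. Theorem~\ref{t:profile} shows that the factors $\eta^{\pm k}$ can be dropped. The next result contains~\cite[Theorem~2.6]{MOP}.

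\begin{theorem}\label{t:speed}
Let Assumptions~\ref{a:2} and~\ref{a:3} hold, let $s_k>0$ for all $k$, and assume the Fisher--KPP condition $h(0)=\max_{[0,1]}h>0$. Suppose that $f_0>0$ on a set of positive measure and that $f=0$ on $(R,\infty)$ for some $R$. Put $c^*=\sqrt{2mh(0)}$. Then
\[
\lim_{t\to\infty}\ \sup_{x\ge c^*t}U(t,x)=0,
\]
and there is $\beta>0$ such that, for all $c\in(0,c^*)$ and $k\ge0$,
\[
\liminf_{t\to\infty}\ \inf_{|x|\le ct}u_k(t,x)\ge\beta\alpha_k>0.
\]
\end{theorem}

\subsection{Tracer dynamics and gene surfing}

Label a part $f^*$ of the initial population, and let offspring inherit the label. Birth and death rates are still set by the whole population, so the labelled density solves
\begin{equation}\label{e:tracer}
\partial_tu^*=\frac m2\Delta u^*+q_+(U)Mu^*-q_-(U)u^*,\qquad u^*(0,\cdot)=f^*.
\end{equation}
The main theorem is the following quantitative form of~\cite[Theorem~2.7]{MOP}.

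\begin{theorem}\label{t:main}
Let Assumptions~\ref{a:2} and~\ref{a:3} hold, and let $f^*$ be Borel with $0\le f^*\le f$. Then~\eqref{e:tracer} has a unique solution $u^*$, which is regular and satisfies $0\le u^*\le u$. If $f_0^*\equiv0$, then for every $\gamma\in(0,\gamma_*)$ there is $C<\infty$ such that
\[
\|u^*(t,x)\|\le Ce^{-\gamma t}u_0(t,x)\le Ce^{-\gamma t}\qquad\text{for all }t\ge0,\ x\in\R.
\]
In particular, $\sup_x\|u^*(t,x)\|\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
In~\cite{MOP} some hypotheses on the initial data hold only almost everywhere. Setting $f$ and $f^*$ to zero on a Borel null set brings us to our setting and changes nothing at positive times. The integral equation is also imposed there only almost everywhere; Remark~\ref{r:ae} gives uniqueness in that sense.
\end{remark}

\section{Application to cooperative population dynamics}\label{s:app}

The rates used in~\cite{FE} are
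\begin{equation}\label{e:FE}
q_+(\xi)=r(1+B\xi),\qquad q_-(\xi)=r(1+B\xi)\xi,\qquad r>0,\ B\ge0,
\end{equation}
where $B$ measures cooperation. Theorem~\ref{t:profile} shows that the front and the bulk have the same limiting composition for every $B$. The spreading speed predicted in~\cite{FE} is $c(1-\mu)$, where
\begin{equation}\label{e:c}
c(\beta)=\sqrt{2mr\beta}\quad\text{if }B\beta\le2,\qquad c(\beta)=\frac{B\beta+2}{2}\sqrt{\frac{mr}{B}}\quad\text{if }B\beta>2.
\end{equation}
This was proved in~\cite{MOP} for $B\le1/(1-\mu)$ and left open for larger $B$. The remaining cases are a by-product of Theorem~\ref{t:profile}.

\begin{corollary}\label{c:FE}
Let $q_\pm$ be given by~\eqref{e:FE}, and let Assumptions~\ref{a:2} and~\ref{a:3} hold. Suppose that $f_0>0$ on a set of positive measure and that $f=0$ on some $(R,\infty)$. Then, whenever $0<c_1<c(1-\mu)<c_2$,
\[
\liminf_{t\to\infty}\ \inf_{|x|\le c_1t}U(t,x)\ge1-\mu\qquad\text{and}\qquad\lim_{t\to\infty}\ \sup_{x\ge c_2t}U(t,x)=0.
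\]
\end{corollary}

\section{Overview of the proofs}\label{s:overview}

The functions $u$, $u^*$ and $u_0\alpha$ all solve the linear equation in~\eqref{e:tracer}, and this equation preserves order. The wild type grows at rate $(1-\mu)q_+(U)-q_-(U)$. If $z\ge0$ satisfies $Mz\le\theta z$ with $\theta<1-\mu$, then a population with profile $z$ grows at rate at most $\theta q_+(U)-q_-(U)$. The two rates differ by at least $\gamma=(1-\mu-\theta)\Qmin$, whatever $U$ is, so $e^{-\gamma t}u_0z$ is a supersolution. Because $M$ is bidiagonal and $s_k\to0$, such a $z$ can be placed above any summable sequence with no wild-type coordinate. Comparing the supersolution with $u^*$ gives Theorem~\ref{t:main}, and comparing it with $u-u_0\alpha$ gives Theorem~\ref{t:profile}.

Apart from Banach's fixed-point theorem, the only outside result behind Theorems~\ref{t:wp}, \ref{t:profile} and~\ref{t:main} is the classical regularity of the scalar heat equation. Theorem~\ref{t:speed} also uses the spreading theorem for the scalar logistic equation.

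\section{Partial differential equations in $\ell_1$}\label{s:pde}

A real- or $\ell_1$-valued function on $[0,\infty)\times\R$ is \emph{admissible} if it is Borel and bounded on $[0,T]\times\R$ for every $T$. For admissible $v$ and $H$, we write $\cL v=H$ if
\begin{equation}\label{e:mild}
v(t,\cdot)=P_tv(0,\cdot)+\int_0^tP_{t-\tau}H(\tau,\cdot)\,d\tau\qquad\text{on }\R,\text{ for all }t\ge0.
\end{equation}
Thus $\cL$ is the mild form of $\partial_t-\frac m2\Delta$. We write $\cL v\ge H$ if $\cL v=H'$ for some admissible $H'\ge H$. A solution of~\eqref{e:main} is an admissible $u$ with $u(0,\cdot)=f$ and $\cL u=F(u)$, and similarly for~\eqref{e:tracer}. We call a function \emph{H\"older} if it is H\"older continuous on $[\delta,T]\times\R$ whenever $0<\delta<T$.

\begin{lemma}[Standard facts]\label{l:facts}
\begin{enumerate}[(i)]
\item If $\cL v=H$ and $\kappa\in\R$, then $\cL(e^{\kappa t}v)=e^{\kappa t}(H+\kappa v)$.
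\item If $d\ge0$ is admissible and $d(t,\cdot)\le\Lambda\int_0^tP_{t-\tau}d(\tau,\cdot)\,d\tau$ for $t\le T$, where $\Lambda$ is a constant, then $d=0$ on $[0,T]\times\R$.
\item If $\cL v=H$, then $v$ is H\"older. If $H$ is also H\"older, then $v$ is regular and $\partial_tv_k-\frac m2\Delta v_k=H_k$ for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $(t,x)$ and let $\psi(\tau)=P_{t-\tau}v(\tau,\cdot)(x)$. By~\eqref{e:mild} and the semigroup property, $\psi(\tau)=\psi(0)+\int_0^\tau P_{t-\sigma}H(\sigma,\cdot)(x)\,d\sigma$. Now integrate the derivative of $e^{\kappa\tau}\psi(\tau)$ over $[0,t]$.

(ii) By induction, $d(t,x)\le\frac{(\Lambda t)^n}{n!}\sup_{[0,T]\times\R}d$ for every $n$.

(iii) We have $\|\partial_xp_t\|_{L^1}\le Ct^{-1/2}$, $\|\partial_tp_t\|_{L^1}\le Ct^{-1}$ and $\log(1+\xi)\le\sqrt\xi$. Hence
\[
\|p_t(x-\cdot)-p_{t'}(x'-\cdot)\|_{L^1}\le Ct^{-1/2}\big(|x-x'|+|t-t'|^{1/2}\big)\qquad(0<t\le t').
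\]
Insert this in~\eqref{e:mild}. Since $(t-\tau)^{-1/2}$ is integrable on $[0,t]$, and the integral over $[t,t']$ is $O(t'-t)$, we get $\|v(t,x)-v(t',x')\|\le C'(|x-x'|+|t-t'|^{1/2})$ on $[\delta,T]\times\R$. For the second claim, recall that Duhamel's formula with a bounded continuous initial value and a bounded H\"older continuous source defines a $C^{1,2}$ solution of the scalar heat equation~\cite[Chapter~1, Theorem~12]{Fri}. Restart~\eqref{e:mild} at an arbitrary time $\delta>0$, and apply this to each $v_k$ and to $\sum_kv_k$.
\end{proof}

One fixed-point argument will construct both $u$ and $u^*$, together with their positivity and the bound on $U$.

\begin{lemma}[Existence in a convex set]\label{l:exist}
Let $\cC\subseteq\ell_1$ be closed and convex with $0\in\cC$, and let $\kappa>0$. Let $G:[0,\infty)\times\R\times\cC\to\cC$ be Borel and $\Lambda$-Lipschitz in its last variable, with $G(t,x,0)=0$. For every bounded Borel $g:\R\to\cC$, there is an admissible $\cC$-valued $v$ with $v(0,\cdot)=g$ and $\cL v=\kappa\big(G(t,x,v)-v\big)$.
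\end{lemma}

\begin{proof}
The Borel $\cC$-valued functions for which $\sup_{t,x}e^{-\kappa\Lambda t}\|v(t,x)\|$ is finite form a complete metric space under this norm. On this space define
\[
(\Gamma v)(t,\cdot)=e^{-\kappa t}P_tg+\int_0^t\kappa e^{-\kappa(t-\tau)}P_{t-\tau}\big[G(\tau,\cdot,v(\tau,\cdot))\big]\,d\tau.
\]
The weights have total mass one, so $\Gamma v$ takes values in $\cC$. Moreover $\Gamma0$ is bounded, and
\[
\int_0^t\kappa e^{-\kappa(t-\tau)}\Lambda e^{\kappa\Lambda\tau}\,d\tau\le\frac{\Lambda}{1+\Lambda}\,e^{\kappa\Lambda t}.
\]
So $\Gamma$ is a contraction of the space. Its fixed point satisfies $\cL(e^{\kappa t}v)=\kappa e^{\kappa t}G(t,x,v)$, and Lemma~\ref{l:facts}(i), applied with $-\kappa$, finishes the proof.
\end{proof}

\section{Existence, uniqueness and regularity of mild solutions}\label{s:wp}

\begin{proof}[Proof of Theorem~\ref{t:wp}]
The map $F$ is Lipschitz on bounded subsets of $\ell_1$. Uniqueness therefore follows from Lemma~\ref{l:facts}(ii), applied to the norm of the difference of two solutions.

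Let $K$ be as in the statement; every large $K$ qualifies, since $\deg q_+<\deg q_-$. Put $\cC=\{v\in\ell_1^+:\|v\|\le K\}$ and $G(v)=v+F(v)/\kappa$. Choose $\kappa>0$ so large that, on $[0,K]$, we have $q_-\le\kappa$ and the function $\psi(\xi)=\xi+\xi(q_+(\xi)-q_-(\xi))/\kappa$ is non-decreasing. For $v\in\cC$,
\[
G(v)=\frac{q_+(\|v\|)}{\kappa}Mv+\Big(1-\frac{q_-(\|v\|)}{\kappa}\Big)v\ge0,\qquad \|G(v)\|\le\psi(\|v\|)\le\psi(K)\le K.
\]
Lemma~\ref{l:exist} now gives a solution $u$ with values in $\cC$. By Lemma~\ref{l:facts}(iii), $u$ is H\"older. Hence so is $F(u)$, and $u$ is regular.
\end{proof}

From now on $u$ is this solution, and we freeze the coefficients:
\[
a=q_+(U),\qquad b=q_-(U),\qquad A(t,x)=a(t,x)M-b(t,x)I.
\]
The functions $a$ and $b$ are non-negative, bounded and H\"older. We have $\cL u=Au$, and the tracer equation~\eqref{e:tracer} reads $\cL u^*=Au^*$.

\begin{lemma}[The linear system]\label{l:lin}
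\begin{enumerate}[(i)]
\item If $\cL w\ge Aw$ and $w(0,\cdot)\ge0$, then $w\ge0$.
\item For every bounded Borel $g:\R\to\ell_1^+$, there is a unique admissible $v$ with $\cL v=Av$ and $v(0,\cdot)=g$. It is non-negative and regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\kappa>\sup b$. The operators $A+\kappa I$ are uniformly bounded and preserve $\ell_1^+$.

(i) By Lemma~\ref{l:facts}(i), $\tilde w=e^{\kappa t}w$ satisfies $\cL\tilde w\ge(A+\kappa I)\tilde w\ge-(A+\kappa I)\tilde w^-$. As $\tilde w(0,\cdot)\ge0$, this gives
\[
\tilde w^-(t,\cdot)\le\int_0^tP_{t-\tau}\big[(A+\kappa I)\tilde w^-\big](\tau,\cdot)\,d\tau.
\]
Sum the coordinates and apply Lemma~\ref{l:facts}(ii) to $\|\tilde w^-\|$.

(ii) Apply Lemma~\ref{l:exist} with $\cC=\ell_1^+$ and $G(t,x,v)=v+A(t,x)v/\kappa$. Uniqueness and regularity follow from Lemma~\ref{l:facts}(ii) and~(iii), exactly as for $u$.
\end{proof}

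\begin{remark}\label{r:ae}
The proof of Lemma~\ref{l:facts}(ii) is unchanged if the boundedness, the inequality and the conclusion are all understood almost everywhere. Suppose a function is essentially bounded on finite time intervals and satisfies the integral equation for $u$, or for $u^*$, almost everywhere. Then it equals our solution almost everywhere, and everywhere on $t>0$ if its coordinates are continuous there. This is the uniqueness asserted in~\cite{MOP}.
\end{remark}

\section{Asymptotic behaviour of the system of PDEs}\label{s:asym}

In this section Assumptions~\ref{a:2} and~\ref{a:3} hold. Then $U\le1$, and so $a\ge\Qmin$. The zeroth coordinate of $\cL u=Au$ is
\begin{equation}\label{e:u0}
\cL u_0=\big((1-\mu)a-b\big)u_0=h(U)u_0.
\end{equation}

\subsection{The supersolution}

\begin{proposition}\label{p:key}
Let $\gamma\in(0,\gamma_*)$, and let $y\in\ell_1^+$ with $y_0=0$. There is $z\in\ell_1^+$ such that every admissible $v$ with $\cL v=Av$ and $|v(0,x)|\le f_0(x)\,y$ for all $x$ satisfies
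\[
|v(t,x)|\le e^{-\gamma t}u_0(t,x)\,z\qquad\text{for all }t\ge0,\ x\in\R.
\]
\end{proposition}

\begin{proof}
Put $\theta=1-\mu-\gamma/\Qmin$. Since $\gamma<\gamma_*$, we have $\theta>(1-\mu)s_1\ge(1-\mu)s_k$ for all $k\ge1$. Define
\[
z_0=0,\qquad z_k=y_k+\frac{\mu s_{k-1}}{\theta-(1-\mu)s_k}\,z_{k-1}\quad(k\ge1).
\]
Then $z\ge y$. As $s_k\to0$, there is $J$ with $z_k\le y_k+\frac12z_{k-1}$ for $k>J$. Summing gives $\sum_{k=J+1}^nz_k\le2\|y\|+z_J$ for every $n$, so $z\in\ell_1^+$. The recursion also gives $\mu s_{k-1}z_{k-1}\le(\theta-(1-\mu)s_k)z_k$ for $k\ge1$, and $(Mz)_0=0$. That is,
\[
Mz\le\theta z.
\]
Let $w=e^{-\gamma t}u_0z$. Using~\eqref{e:u0} and Lemma~\ref{l:facts}(i), then $\gamma\le(1-\mu-\theta)a$, and then $Mz\le\theta z$, we find
\[
\cL w=\big((1-\mu)a-b-\gamma\big)w\ \ge\ (\theta a-b)w\ \ge\ Aw.
\]
Also $w(0,\cdot)=f_0z\ge|v(0,\cdot)|$. Lemma~\ref{l:lin}(i), applied to $w+v$ and to $w-v$, gives $|v|\le w$.
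\end{proof}

\subsection{Tracer dynamics}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Existence, uniqueness, non-negativity and regularity are given by Lemma~\ref{l:lin}(ii). Lemma~\ref{l:lin}(i), applied to $u-u^*$, gives $u^*\le u$. If $f^*_0\equiv0$, then Assumption~\ref{a:3} gives $0\le f^*\le f_0y$ with $y=(0,\hat\pi_1,\hat\pi_2,\dots)$. By Proposition~\ref{p:key}, $\|u^*\|\le\|z\|e^{-\gamma t}u_0$, and $u_0\le U\le1$.
\end{proof}

\subsection{The mutation profile}

\begin{proof}[Proof of Theorem~\ref{t:profile}]
Since $M\alpha=(1-\mu)\alpha$, equation~\eqref{e:u0} gives $\cL(u_0\alpha)=A(u_0\alpha)$. Hence $v=u-u_0\alpha$ satisfies $\cL v=Av$. Its zeroth coordinate vanishes, so $|v(0,\cdot)|\le f_0y$ with $y_0=0$ and $y_k=\hat\pi_k+\alpha_k$ for $k\ge1$. Apply Proposition~\ref{p:key}.
\end{proof}

\subsection{Spreading speed in the Fisher--KPP case}

We quote the spreading theorem of Aronson and Weinberger~\cite{AW}. The form for supersolutions follows by scalar comparison with the solution started from $\min(V(t_0,\cdot),\beta)$.

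\begin{proposition}[\cite{AW}]\label{p:AW}
Let $r,\beta>0$. Let $V\ge0$ be bounded and $C^{1,2}$ on $[t_0,\infty)\times\R$, with $V(t_0,\cdot)\not\equiv0$ and $\partial_tV-\frac m2\Delta V\ge rV(\beta-V)$. Then $\liminf_{t\to\infty}\inf_{|x|\le ct}V(t,x)\ge\beta$ for every $c\in(0,\sqrt{2mr\beta})$.
\end{proposition}

Let $h_{\min}$ and $h_{\max}$ be the extreme values of $h$ on $[0,1]$. By~\eqref{e:u0} and Lemma~\ref{l:facts}(i) with $\kappa=-h_{\min}$ and $\kappa=-h_{\max}$,
\begin{equation}\label{e:heat}
e^{h_{\min}t}P_tf_0\le u_0(t,\cdot)\le e^{h_{\max}t}P_tf_0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:speed}]
Theorem~\ref{t:profile} gives $U\le Cu_0$ with $C=\|\alpha\|+\|z\|$. The upper bound is the usual Gaussian estimate, as in~\cite{MOP}. We have $h_{\max}=h(0)=(c^*)^2/(2m)$ and $f_0\le\mathbf 1_{(-\infty,R]}$, so~\eqref{e:heat} gives
\[
\sup_{x\ge c^*t}U(t,x)\le Ce^{h(0)t}\int_{-R}^\infty p_t(c^*t+\xi)\,d\xi\le\frac{C}{\sqrt{2\pi mt}}\int_{-R}^\infty e^{-c^*\xi/m}\,d\xi\longrightarrow0.
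\]
For the lower bound, let $\Lambda>0$ be a Lipschitz constant of $h$ on $[0,1]$. Then
\[
h(U)\ge h(0)-\Lambda Cu_0=r(\beta-u_0),\qquad\text{where } r=\Lambda C,\quad\beta=h(0)/r.
\]
By~\eqref{e:heat}, $u_0(1,\cdot)>0$. So Proposition~\ref{p:AW} applies to $u_0$ with $t_0=1$ and $\sqrt{2mr\beta}=c^*$. This proves the claim for $k=0$, and the bound $u_k\ge(\alpha_k-e^{-\gamma t}z_k)u_0$ gives it for every $k$. Finally, $\alpha_k>0$ because every $s_j$ is positive.
\end{proof}

\appendix
\section{Proof of Corollary~\ref{c:FE}}

Let $\phi_\beta(V)=rV(1+BV)(\beta-V)$. By Hadeler and Rothe~\cite{HR}, the minimal front speed of $\partial_tV=\frac m2\Delta V+\phi_\beta(V)$ is the continuous function $c(\beta)$ in~\eqref{e:c}. By~\cite{AW}, Proposition~\ref{p:AW} remains true with $\phi_\beta(V)$ in place of $rV(\beta-V)$ and $c(\beta)$ in place of $\sqrt{2mr\beta}$.

Put $V=\|\alpha\|u_0$. By Theorem~\ref{t:profile}, $|U-V|\le\|z\|e^{-\gamma t}$, so it suffices to prove the corollary for $V$. We have $\cL V=h(U)V$ and $h(V)V=\phi_{1-\mu}(V)$. Fix $\delta\in(0,1-\mu)$. There is $t_0>0$ such that $|h(U)-h(V)|\le r\delta$ for $t\ge t_0$, and then
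\begin{equation}\label{e:sandwich}
\phi_{1-\mu-\delta}(V)\le\partial_tV-\frac m2\Delta V\le\phi_{1-\mu+\delta}(V)\qquad(t\ge t_0).
\end{equation}
As $V(t_0,\cdot)>0$ by~\eqref{e:heat}, the first inequality gives the lower bound on letting $\delta\to0$.

By the second inequality and comparison with spatially constant solutions, we have $\limsup_t\sup_xV\le1-\mu+\delta$ for every $\delta$, and hence $\limsup_t\sup_xV\le1-\mu$. Fix $\delta$ so that $\beta=1-\mu+\delta$ satisfies $c(\beta)<c_2$, and enlarge $t_0$ so that $\sup_xV(t_0,x)<\beta$. Let
\[
\lambda=\max\Big(\sqrt{2r\beta/m},\ \beta\sqrt{rB/m}\Big),\qquad\Phi(t,x)=\frac{\beta}{1+e^{\lambda(x-c(\beta)t-x_0)}}.
\]
Then $c(\beta)=m\lambda/2+r\beta/\lambda$, and differentiation gives
\[
\partial_t\Phi-\frac m2\Delta\Phi-\phi_\beta(\Phi)=\frac{\Phi^2}{\beta}\Big(1-\frac\Phi\beta\Big)\big(m\lambda^2-rB\beta^2\big)\ge0.
\]
By~\eqref{e:heat}, $V(t_0,\cdot)$ has a Gaussian tail at $+\infty$, so $V(t_0,\cdot)\le\Phi(t_0,\cdot)$ if $x_0$ is large. By~\eqref{e:sandwich} and scalar comparison, $V\le\Phi$ for all $t\ge t_0$. This gives the upper bound. \qed

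\end{document}
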